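# The Computational Limits of Testing Sums of Independent Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** How hard is it to decide, from samples, whether a distribution is a sum of independent random variables? For Sums of Independent Integer Random Variables (SIIRVs) and Poisson Multinomial Distributions (PMDs), the known Fourier-based testers need few samples. They end, however, with an exhaustive search over a cover of the family, as do the known proper learners. We prove that the resulting running times are essentially optimal.

For summands in $\{0,\dots,k-1\}$, testing and proper learning are NP-hard under randomized reductions, even with two summands and $\epsilon=1/\mathrm{poly}(k)$. Under the randomized Exponential Time Hypothesis, an algorithm with polynomially many samples needs time $2^{k^{1-o(1)}}$, against a known upper bound of $2^{\tilde O(k)}$. Under the same hypothesis, for PMDs in any sufficiently large *fixed* dimension $k$, an algorithm with at most $\epsilon^{-ck}$ samples needs time $\exp(\log^{ck}(1/\epsilon))$, where $c>0$ is an absolute constant. The known upper bound has the same form. Both families can be learned improperly in polynomial time, so these results also separate proper from improper learning.

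## 1 Introduction

### 1.1 Background and Motivation

In the membership testing problem for a family $\mathcal P$ of discrete distributions, an algorithm receives independent samples from an unknown $\mathbf P$. It must tell $\mathbf P\in\mathcal P$ from $d_{TV}(\mathbf P,\mathcal P)>\epsilon$, using few samples and little time. For shape-constrained families, such as monotone or log-concave distributions, both goals can be met [ADK15, CDGR16].

The situation has been less clear for sums of independent random variables. An $(n,k)$-SIIRV is a sum of $n$ independent variables with values in $\{0,\dots,k-1\}$. An $(n,k)$-PMD is a sum of $n$ independent random standard basis vectors of $\mathbb R^k$. Both generalize Poisson binomial distributions, the case $k=2$ [DDS12, AD15]. Canonne, Diakonikolas and Stewart [CDS17] gave the first testers for $k>2$ that use fewer samples than learning an arbitrary distribution:

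- Their SIIRV tester takes $\tilde O((kn^{1/4}+k^2)/\epsilon^2)$ samples and time $n\,(k/\epsilon)^{O(k\log(k/\epsilon))}$.
- For fixed $k$, their PMD tester takes $n^{(k-1)/4}\,\tilde O(1/\epsilon^2)$ samples and time $n^{O(k^3)}\exp(O(\log^k(1/\epsilon)))$.

The superpolynomial cost comes from a single step. After learning an accurate hypothesis, the tester searches a cover of $\mathcal P$ for a nearby member. The same step is the bottleneck in *proper* learning, where the output must belong to $\mathcal P$. Without that requirement, SIIRVs can be learned in time $\tilde O(k^3/\epsilon^2)$ [DKS16a], and PMDs of fixed dimension in time $\tilde O(1/\epsilon^2)\log n$ [DKS16c].

The covers cannot be made much smaller [DKS16a, DKS16c, DDKT16], but this says nothing about other algorithms. For $k=2$, proper learning is in fact possible in time $(1/\epsilon)^{O(\log\log(1/\epsilon))}$, far below the cover size [DKS16b]. We address the question that this line of work leaves open:

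> Can SIIRVs and PMDs be tested, or properly learned, with a near-optimal number of samples and in polynomial time?

### 1.2 Our Results

The answer is no for both families, under standard complexity assumptions. We write rETH for the randomized Exponential Time Hypothesis.

**Theorem 1.1 (Hardness for SIIRVs).** *Let $\epsilon=k^{-7}$, and let $n=n(k)\ge2$ be any polynomial-time computable function, for instance $n=2$.*

*(a) Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no tester or proper learner for $\mathcal{SIIRV}_{n,k}$ runs in time $\mathrm{poly}(k)$.*

*(b) Assume rETH, and let $a,b>0$ be constants with $a+b<1$. No tester or proper learner for $\mathcal{SIIRV}_{n,k}$ uses at most $2^{k^a}$ samples and runs in time $2^{k^b}$.*

So polynomially many samples force time $2^{k^{1-o(1)}}$, and any number of samples forces time $2^{k^{1/2-o(1)}}$. For $n=2$ and this $\epsilon$, the tester of [CDS17] takes $\mathrm{poly}(k)$ samples and time $2^{O(k\log^2k)}$. Its exponent is therefore optimal up to a factor $k^{o(1)}$. We also obtain a nearly exponential gap between proper and improper learning for a family of distributions on the line.

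In Theorem 1.1 the parameter $k$ grows. For PMDs, the hardness appears even when it is constant.

**Theorem 1.2 (Hardness for PMDs).** *Assume rETH. There are absolute constants $c>0$ and $k_0$ such that the following holds for every fixed $k\ge k_0$. No tester or proper learner for $\mathcal{PMD}_{n,k}$ uses at most $\epsilon^{-ck}$ samples and runs in time*
$$\exp\big(\log^{ck}(1/\epsilon)\big).$$
*This holds for any efficiently computable $n=n(\epsilon)$ with $\log^k(1/\epsilon)\le n\le\epsilon^{-c}$.*

For large $k$ and $n$ in this range, the tester of [CDS17] is well within the sample budget, and it runs in time $\exp(O(\log^k(1/\epsilon)))$. The best running time of a near sample-optimal tester is thus $\exp(\log^{\Theta(k)}(1/\epsilon))$. The theorem also has a consequence that does not mention samples.

**Corollary 1.3.** *Under rETH, no tester or proper learner for $\mathcal{PMD}_{n,k}$ runs in time $f(k)\cdot(n/\epsilon)^{C}$, for any function $f$ and constant $C$.*

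Three cases remain open. Theorem 1.2 does not rule out, for fixed $k$, a polynomial-time algorithm that takes $\epsilon^{-Ck}$ samples with $C$ large. It does not cover small dimensions such as $k=3$. Theorem 1.1 does not cover constant $\epsilon$ or constant $k$.

### 1.3 Our Techniques and Comparison to Previous Work

It is not enough to show that exact decomposition is hard. The algorithm sees only samples, so the reduction has to supply them. On a satisfiable input it must therefore sample from a member of $\mathcal P$ without knowing a satisfying assignment. We need many ways of choosing the summands that give almost the same sum, far closer than $\epsilon$. On an unsatisfiable input, no choice of summands may come within $\epsilon$.

**SIIRVs.** Take two summands proportional to $\delta_0+S+F$ and $\delta_0+S-F$. Their convolution reveals $S$ and $F*F$. If the spectrum of $F$ consists of many separated bands, then $F*F$ determines $F$ only up to one sign per band. These signs encode the assignment. The summands must be nonnegative, so $F$ must vanish wherever $S$ does. We let $S$ vanish on arithmetic progressions, and aliasing then turns this requirement into sparse linear equations in the signs. A routing argument fits 3SAT into such equations with almost no loss in size.

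The sign ambiguity of a signal with separated components is a known source of instability in phase retrieval [ADGY19]. Here it is what hides the assignment.

**PMDs.** A PMD is described by a multiset of points, one per summand. When these points form a tiny cluster, closeness of the distributions amounts to closeness of the low-degree moments of the multisets. This link, through the logarithm of the generating function, comes from [DKS16c]. We prove hardness of a *gap moment problem* in fixed dimension. On a yes-instance, some multiset matches the given moments up to degree $\Omega(kg)$. On a no-instance, none comes close even up to degree $7g$. The ratio of the two degrees gives the sample bound $\epsilon^{-ck}$.

Each Boolean choice is encoded by taking the even or the odd vertices of a regular $2p$-gon, for a prime $p$. We embed the polygon so that low-degree equations define it, while its two halves agree in moments of much higher degree. Over the reals, the low-degree moments leave many other solutions. A Galois argument shows that no other solution has integer multiplicities.

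Vanishing sums of roots of unity are classical [LL00], and multisets with equal power sums were used for hardness of Reed–Solomon decoding in [GGG16]. Our embedding is modelled on the lattice generated by $\mathbb Z^r$ and $(\frac12,\dots,\frac12)$, whose short vectors span only a sublattice of index two.

**Previous work.** To our knowledge, no computational lower bound was known for testing or properly learning either family. The closest result is due to Bausch and Cubitt [BC16], who showed that deciding whether an explicitly given distribution is a nontrivial convolution is NP-hard. They also treat a weak-membership version. Their reduction is from Subset Sum and so relies on high-precision inputs, whereas we need a gap that polynomially many samples can detect.

Abboud, Fischer, Safier and Wallheimer [AFSW25] proved that recognizing sumsets is NP-complete. That result concerns exact equality of sets. Anonymous games, the other main application of PMD covers, are also known to be hard [CDO15, Liu26]. Those reductions design payoffs and never have to produce the distribution. Gaps between time and query complexity in other models of property testing are studied in [FPR25].

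### 1.4 Organization

Section 2 fixes notation and reduces both theorems to the construction of gap instances. Section 3 proves Theorem 1.1. Section 4 treats the gap moment problem, and Section 5 derives Theorem 1.2 from it. Three routine proofs are deferred to Appendix A.

## 2 Preliminaries

We write $[m]=\{0,\dots,m-1\}$, and $\log$ is the binary logarithm.

**Distributions and Metrics.** We identify a finitely supported function with a signed measure, and write $\delta_x$ for a point mass. For such a measure, $\mu(f)=\sum_x\mu(x)f(x)$. A multiset is a measure with nonnegative integer values. For distributions, $d_{TV}(\mathbf P,\mathbf Q)=\frac12\|\mathbf P-\mathbf Q\|_1$. The classes of $(n,k)$-SIIRVs and $(n,k)$-PMDs are $\mathcal{SIIRV}_{n,k}$ and $\mathcal{PMD}_{n,k}$.

**Fourier Transform.** For $f:\mathbb Z\to\mathbb R$ let $\widehat f(\theta)=\sum_xf(x)e^{i\theta x}$. We use $\|f\|_\infty\le\|\widehat f\|_\infty\le\|f\|_1$ and $\widehat{f*g}=\widehat f\,\widehat g$.

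**Testing and Proper Learning.** A tester for $\mathcal P$ accepts every $\mathbf P\in\mathcal P$, and rejects every $\mathbf P$ with $d_{TV}(\mathbf P,\mathcal P)>\epsilon$, each with probability at least $3/5$. A proper learner is given samples from $\mathbf P\in\mathcal P$. With probability at least $3/5$, it lists the summands, with rational probabilities, of a member of $\mathcal P$ within distance $\epsilon$ of $\mathbf P$. Time is counted in bit operations, and each sample costs at least one step.

**Complexity Assumptions.** rETH states that, for some $\delta>0$, 3SAT on $N$ variables has no bounded-error algorithm with running time $2^{\delta N}$. By sparsification [IPZ01], it excludes time $2^{o(N)}$ for formulas with $N$ clauses.

An instance of *3-dimensional matching* (3DM) is a set $V$ of size $N$ and a set $\mathcal T\subseteq V^3$. It asks for a perfect matching, that is, a subset of $\mathcal T$ in which each element of $V$ occurs exactly once in each position. This problem is NP-hard [Kar72]. Hence rETH gives an absolute constant $\gamma_0\in(0,1]$ such that 3DM has no bounded-error algorithm with running time $2^{O(N^{\gamma_0})}$.

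**Gap Instances.** Let $0<\eta\le\epsilon/8$. An *$(\eta,\epsilon)$-gap instance* for $\mathcal P$ is a finitely supported signed measure $\mathbf H$ that is promised to be one of the following:

- *close*: $\|\mathbf H-\mathbf P\|_1\le\eta$ for some $\mathbf P\in\mathcal P$;
- *far*: $\|\mathbf H-\mathbf P\|_1>6\epsilon$ for every $\mathbf P\in\mathcal P$.

It is presented by a rational $\mathbf H'$ with $\|\mathbf H-\mathbf H'\|_1\le\eta$.

**Lemma 2.1.** *Let $\mathcal P$ be $\mathcal{SIIRV}_{n,k}$, or $\mathcal{PMD}_{n,k}$ with $k$ fixed. Suppose $\mathcal P$ has a tester or proper learner with parameter $\epsilon$ that uses at most $1/(100\eta)$ samples and time $T$. Then $(\eta,\epsilon)$-gap instances can be decided with bounded error in time polynomial in $T$, $k$, $\log(1/\eta)$ and the size of $\mathbf H'$.*

The proof is in Appendix A.

## 3 The SIIRV Lower Bound

Fix an integer $t\ge2$ and a rational $\lambda>0$, and take a 3CNF formula with $N$ clauses, where $N$ is large. We first rewrite it as a linear system whose equations are supported on residue classes.

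**Lemma 3.1 (Aligned systems).** *One can compute in polynomial time integers $M=\Theta(N)$ and $R=O(N^{1/t})$, divisors $e_1,\dots,e_R$ of $M$, and vectors $a_1,\dots,a_R\in\{-1,0,1\}^{[M]}$ with the following property. The formula is satisfiable if and only if some $s\in\{\pm1\}^{[M]}$ satisfies*
$$V_{r,\ell}(s):=\sum_{j\equiv\ell\ (\mathrm{mod}\ M/e_r)}a_r(j)s_j=0\qquad\text{for all }1\le r\le R,\ \ell\in[M/e_r].\tag{1}$$

The proof is in Appendix A.

### 3.1 The Construction

Set
$$\Lambda=\lceil N^\lambda\rceil,\quad\sigma=4M\sqrt\Lambda,\quad W=8M\Lambda,\quad B=2W+8M,\quad K=(R+1)B,\quad k=3K.$$
Then $N\le k=O(N^{1+1/t+\lambda})$. Call a quantity *negligible* if its absolute value is at most $k^{O(1)}e^{-2\Lambda}$.

Let $w(x)=e^{-x^2/2\sigma^2}$ for integers $|x|\le W$, and $w(x)=0$ otherwise. For $0\le r\le R$ put $x_r=2K+(r+\frac12)B$, which is a multiple of $4M$. The windows $w(x-x_r)$ have disjoint supports inside $J=[2K,3K)\cap\mathbb Z$.

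Let $a_0(j)=R+1$ for all $j$. For $j\in[M]$ and $s\in\{\pm1\}^{[M]}$ define
$$\theta_j=\frac{\pi(4j+1)}{2M},\qquad f_j(x)=\cos(\theta_jx)\sum_{r=0}^Ra_r(j)\,w(x-x_r),\qquad F_s=\sum_js_jf_j .$$
Note that $\theta_jx_r\in2\pi\mathbb Z$ and $\|F_s\|_\infty\le(R+1)M$. The equations will be enforced on the set
$$X=\{x_r+y:\ 1\le r\le R,\ y\in[4M],\ e_r\mid y\}.$$

Let $S$ be the uniform distribution on $J\setminus X$, and let $\beta=1/((R+1)M\,|J\setminus X|)$. Then $\beta\ge k^{-2}$, and $\beta|F_s|\le S$ outside $X$. Our instance is
$$\mathbf H=\tfrac14\big(\delta_0+2S+S*S-\Gamma\big),\qquad\text{where }\ \Gamma=\beta^2\sum_jf_j*f_j .$$
It does not depend on $s$, and it can be computed to within $e^{-\Lambda}$ in time $\mathrm{poly}(k)$.

### 3.2 Analyzing the Construction

**Claim 3.2 (Aliasing).** *If $s$ satisfies (1), then $F_s$ vanishes on $X$. Otherwise $|F_s(x)|\ge1/2$ for some $x\in X$.*

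*Proof.* Fix $r\ge1$, let $M'=M/e_r$, and take $y=e_ry'$ with $y'\in[4M']$. Modulo $2\pi$, the angle $\theta_jy$ depends only on $j\bmod M'$. Therefore
$$F_s(x_r+y)=w(y)\sum_{\ell\in[M']}V_{r,\ell}(s)\cos\frac{2\pi(4\ell+1)y'}{4M'} .$$
This proves the first statement.

The residues $\pm(4\ell+1)$ are distinct modulo $4M'$, so the mean square of the sum over $y'$ is $\frac12\sum_\ell V_{r,\ell}(s)^2$. The $V_{r,\ell}(s)$ are integers, and $w(y)\ge e^{-1/(2\Lambda)}\ge3/4$. The second statement follows. ∎

Let $I_j=\{\theta:|\theta-\theta_j|\le\pi/2M\}$. The points $\pm\theta_j$ are the odd multiples of $\pi/2M$ modulo $2\pi$, so the arcs $\pm I_j$ tile the circle. Define
$$\gamma(\theta)=\sigma\sqrt{2\pi}\,e^{-\sigma^2\theta^2/2},\qquad A_j(\theta)=\sum_{r=0}^Ra_r(j)e^{i\theta x_r},\qquad u_j(\theta)=\tfrac12\gamma(\theta-\theta_j)A_j(\theta).$$
The choice of $a_0$ ensures that $1\le|A_j(\theta)|\le2R+1$ for all $\theta$.

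**Claim 3.3 (Separated bands).** *On $I_j$, the difference $\widehat{f_j}-u_j$ is negligible. Outside the interiors of $\pm I_j$, the transform $\widehat{f_j}$ is negligible. Consequently $\widehat{F_s}(0)$, $\widehat\Gamma(0)$ and $\|\beta^2F_s*F_s-\Gamma\|_1$ are negligible for every $s$.*

*Proof.* Since $W^2/2\sigma^2=2\Lambda$, truncating the Gaussian at $W$ has negligible effect. By Poisson summation, $\widehat w(\theta)-\gamma(\theta)$ is negligible for $|\theta|\le\pi$. For $|\theta|\ge\pi/2M$ we have $\gamma(\theta)\le\sigma\sqrt{2\pi}e^{-2\pi^2\Lambda}$, which is negligible. The first two statements now follow from
$$\widehat{f_j}(\theta)=\tfrac12A_j(\theta)\big(\widehat w(\theta-\theta_j)+\widehat w(\theta+\theta_j)\big).$$

The point $0$ lies in the interior of no arc, which handles $\widehat{F_s}(0)$ and $\widehat\Gamma(0)$. For $j\ne j'$ the product $\widehat{f_j}\widehat{f_{j'}}$ is negligible everywhere. Hence the function
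$$\beta^2F_s*F_s-\Gamma=\beta^2\sum_{j\ne j'}s_js_{j'}\,f_j*f_{j'}$$
is negligible pointwise. It is supported on at most $2k$ points. ∎

### 3.3 Putting It Together

**Lemma 3.4 (Completeness).** *If (1) has a solution, then $\|\mathbf H-\mathbf P\|_1\le e^{-\Lambda}$ for some $\mathbf P\in\mathcal{SIIRV}_{2,k}$.*

*Proof.* Let $s$ be a solution. By Claim 3.2, the measures $\frac12(\delta_0+S\pm\beta F_s)$ are nonnegative, and they are supported on $[k]$. By Claim 3.3, their masses differ negligibly from $1$, and their convolution differs negligibly from $\mathbf H$ in $\ell_1$. Normalizing them gives the two summands. ∎

**Lemma 3.5 (Soundness).** *If $\|\mathbf H-\mathbf P\|_1\le\tau:=6k^{-7}$ for some $n\ge2$ and some $\mathbf P\in\mathcal{SIIRV}_{n,k}$, then (1) has a solution.*

*Proof.* Error terms between measures are in $\ell_1$, and their constants do not depend on $n$. Negligible quantities are $O(\tau)$.

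*Step 1: Only two summands matter.* Write $\mathbf P=\mathbf P_1*\dots*\mathbf P_n$. Since $\mathbf P(0)=\frac14+O(\tau)$, we can write $\mathbf P_i=\mathbf P_i(0)(\delta_0+g_i)$ with $g_i\ge0$ supported on $[1,k)$. Then
$$(\delta_0+g_1)*\dots*(\delta_0+g_n)=4\mathbf H+O(\tau).\tag{2}$$
The left side has mass $O(1)$ and dominates $\sum_ig_i$. Since $\mathbf H$ vanishes on $[1,2K)$, the $g_i$ have total mass $O(\tau)$ there. Deleting this mass preserves (2), so assume that every $g_i$ is supported on $J$.

Let $E_m$ be the sum of the convolutions of all $m$-element subfamilies of the $g_i$. Then $E_1$ is supported on $J$, $E_2$ on $[4K,6K)$, and all later $E_m$ on $[6K,\infty)$. So (2) gives
$$E_1=2S+O(\tau),\qquad E_2=S*S-\Gamma+O(\tau),\qquad\|E_3\|_1=O(\tau).$$
In particular $\|E_2\|_1=1+O(\tau)$, by Claim 3.3.

Order the masses $m_i=\|g_i\|_1$ decreasingly. Then
$$3\|E_3\|_1=\sum_{i<j}m_im_j\sum_{l\ne i,j}m_l\ \ge\ \|E_2\|_1\sum_{l\ge3}m_l ,$$
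so $\sum_{l\ge3}m_l=O(\tau)$. Therefore $g_1+g_2=2S+O(\tau)$ and $g_1*g_2=S*S-\Gamma+O(\tau)$.

Put $f=(g_1-g_2)/2$. We have $f*f=\frac14(g_1+g_2)*(g_1+g_2)-g_1*g_2$ and $|f|\le(g_1+g_2)/2$. Since $S$ vanishes on $X$, we conclude that
$$f*f=\Gamma+O(\tau),\qquad\max_{x\in X}|f(x)|=O(\tau).\tag{3}$$

*Step 2: Each band determines one sign.* By (3) and Claim 3.3, there is an absolute constant $C$ such that on $I_j$
$$|\widehat f-\beta u_j|\cdot|\widehat f+\beta u_j|\le C\tau .$$
Let $I_j'=\{\theta\in I_j:\beta\gamma(\theta-\theta_j)>2\sqrt{C\tau}\}$. This is an interval, possibly empty.

On $I_j'$ we have $\beta|u_j|>\sqrt{C\tau}$, so exactly one of the two factors is at most $\sqrt{C\tau}$. By continuity it is the same factor throughout $I_j'$. Choose $s_j\in\{\pm1\}$ with $|\widehat f-\beta s_ju_j|\le\sqrt{C\tau}$ on $I_j'$.

On $I_j\setminus I_j'$ we have $\beta|u_j|\le(2R+1)\sqrt{C\tau}$, and hence also $|\widehat f|=O(R\sqrt\tau)$. Together with Claim 3.3, this gives $|\widehat f-\beta\widehat{F_s}|=O(R\sqrt\tau)$ on every $I_j$. Both $f$ and $F_s$ are real, so the same bound holds on every $-I_j$, and thus on the whole circle.

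It follows that $\|f-\beta F_s\|_\infty=O(R\sqrt\tau)$. By (3), every $x\in X$ satisfies
$$|F_s(x)|=O(R\sqrt\tau/\beta)=O(k\cdot k^{-7/2}\cdot k^2)<1/2 .$$
By Claim 3.2, $s$ satisfies (1). ∎

*Proof of Theorem 1.1.* Summands equal to zero can be added freely. So for every $n\ge2$, the two lemmas show that $\mathbf H$ is an $(e^{-\Lambda},k^{-7})$-gap instance for $\mathcal{SIIRV}_{n,k}$. It is close exactly when the formula is satisfiable.

For (a), take $t=2$ and $\lambda=1$. A polynomial-time algorithm draws fewer than $e^\Lambda/100$ samples, so Lemma 2.1 puts 3SAT in $\mathsf{BPP}$.

For (b), since $a+b<1$ we can choose $\lambda$ with $\frac a{1-a}<\lambda<\frac{1-b}b$. For large $t$ we then have $a(1+1/t+\lambda)<\lambda$ and $b(1+1/t+\lambda)<1$. Thus $k^a=o(\Lambda)$ and $k^b=o(N)$. Lemma 2.1 decides 3SAT in time $2^{o(N)}$, contradicting rETH. ∎

## 4 A Gap Moment Problem in Fixed Dimension

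Fix integers $r,s\ge1$. In this section and the next, asymptotic notation may depend on them. Take a 3DM instance $(V,\mathcal T)$ with $N=|V|$ large. We may assume $|\mathcal T|\ge N$. Let $G=\lceil N^{1/s}\rceil$, and identify $V$ with a subset of $[G]^s$.

Choose a prime $p\in[G^3,2G^3]$ and write
$$2p=3^rg+g_0,\qquad0\le g_0<3^r,$$
so that $g=\Theta(G^3)$. We work in $\mathbb C^{1+r+3s}$, with the following coordinates and *weights*:

- $z$, of weight $1$;
- $x_1,\dots,x_r$, each of weight $g$;
- $y_{i,l}$ for $i\in\{0,1,2\}$ and $l\in[s]$, each of weight $2$.

Polynomials may involve the coordinates and their conjugates. The weight of a monomial is the sum of the weights of its factors. The weight of a polynomial is the largest weight of its monomials.

**Theorem 4.1 (Gap moment problem).** *One can construct in polynomial time a finite set $Z$ of points with coordinates of modulus at most $4G$, and an integer-valued measure $b$ on $Z$. The measure has $\|b\|_1=G^{O(1)}$ and total mass $n_0\in[rg,\,2G^{3s+3}]$, and it satisfies the following.*

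*(i) If $\mathcal T$ contains a perfect matching, then some multiset $\mu$ of $n_0$ points of $Z$ has $\mu(f)=b(f)$ for every polynomial $f$ of weight less than $rg/2$.*

*(ii) If some multiset $\mu$ of $n_0$ points of $\mathbb C^{1+r+3s}$ has $|\mu(f)-b(f)|\le2^{-G^8}$ for every monomial $f$ of weight at most $7g$, then $\mathcal T$ contains a perfect matching.*

### 4.1 The Construction

Let $\zeta=e^{\pi\sqrt{-1}/p}$, a primitive $2p$-th root of unity. Put
$$q(z)=(z-1)(z-\zeta)(z-\zeta^2),\qquad\varphi_i(z)=\frac{q(z)}{z-\zeta^i}\quad(i=0,1,2).$$
For every triple $v=(v_0,v_1,v_2)\in([G]^s)^3$ and every $j\in[2p]$, let $\xi(v,j)$ be the point with
$$z=\zeta^j,\qquad x_l=z^{3^{l-1}g},\qquad y_{i,l}=\varphi_i(z)\,v_{i,l}.$$
Let $Z$ be the set of all these points.

For $j\ge3$, the point $\xi(v,j)$ determines both $v$ and $j$. For $j=i\in\{0,1,2\}$, it depends only on $v_i$, and it determines $v_i$. In that case we write it as $\xi_i(v_i)$ and call it a *junction*. So each triple has its own polygon, and polygons meet only at junctions.

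Define
$$u_v=\sum_{j\in[2p]}(-1)^j\delta_{\xi(v,j)},\qquad b=\sum_{v\in\mathcal T}\ \sum_{\substack{j\ge3\\ j\text{ odd}}}\delta_{\xi(v,j)}+\sum_{a\in V}\big(\delta_{\xi_1(a)}-\delta_{\xi_0(a)}-\delta_{\xi_2(a)}\big).$$
Each $u_v$ has total mass zero. The total mass of $b$ is $n_0=(p-1)|\mathcal T|-N$, which lies in the stated range.

### 4.2 Analyzing the Gadgets

**Claim 4.2 (Encoding).** *Let the $m_v$ be integers. The measure $b+\sum_vm_vu_v$ is nonnegative if and only if $(m_v)$ is the indicator vector of a perfect matching in $\mathcal T$.*

*Proof.* For $j\ge3$, the mass at $\xi(v,j)$ is $m_v$ if $j$ is even, and $\mathbf 1[v\in\mathcal T]-m_v$ if $j$ is odd. These masses are nonnegative exactly when $(m_v)$ indicates a subset $\mathcal T'\subseteq\mathcal T$.

Nonnegativity at the junctions then says that each $a\in V$ occurs in $\mathcal T'$ at most once in position $1$, and at least once in each of positions $0$ and $2$. This forces $|\mathcal T'|=N$, and so every count equals one. ∎

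The next lemma shows that the two halves of a polygon agree to high order.

**Lemma 4.3 (Hiding).** *We have $u_v(f)=0$ for every $v$ and every polynomial $f$ of weight less than $rg/2$.*

*Proof.* Let $f$ be a monomial of weight $\omega$. As a function of $j$, the value $f(\xi(v,j))$ is a linear combination of characters $\zeta^{aj}$ with
$$a=a_0+\sum_{l=1}^ra_l3^{l-1}g,\qquad|a_0|+g\sum_{l=1}^r|a_l|\le\omega ,$$
where the $a_l$ are integers. The sum $\sum_j(-1)^j\zeta^{aj}$ vanishes unless $a\equiv p\pmod{2p}$. We show that this congruence forces $\omega\ge rg/2$.

Let $\|\cdot\|$ denote distance to the nearest integer, and put
$$\psi(a)=\sum_{i=0}^{r-1}\Big\|\frac{3^ia}{2p}\Big\| .$$
This function is even, subadditive and $2p$-periodic. It satisfies $\psi(p)=r/2$ and $\psi(1)\le1/g$.

Now consider $\psi(3^lg)$ for $l\in[r]$. A term with $i+l<r$ is at most $3^{i+l-r}$, and these terms add up to at most $1/2$. A term with $i+l\ge r$ is at most $3^{2r}/2p=o(1)$, because $3^rg\equiv-g_0\pmod{2p}$. So $\psi(3^lg)\le1$. By subadditivity $\psi(a)\le\omega/g$, as required. ∎

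The next lemma goes in the opposite direction: for integer vectors, moments of low order already leave only one degree of freedom. Put $E=2s(G-1)$.

**Lemma 4.4 (Rigidity).** *Suppose $\nu\in\mathbb Z^{[2p]}$ satisfies*
$$\sum_j\nu_j\,q(\zeta^j)^E\,\zeta^{aj}=0\qquad\text{for }0\le a\le g .$$
*Then there is an integer $m$ such that $\nu_j=(-1)^jm$ for all $j\ge3$.*

*Proof.* Let $\mathbb K=\mathbb Q(\zeta)=\mathbb Q(\zeta^2)$, and put $X(a)=\sum_j\nu_j\zeta^{aj}\in\mathbb K$. The hypothesis is a linear recurrence for $X$ with characteristic polynomial $q^E$. Hence there are polynomials $Y_0,Y_1,Y_2$ over $\mathbb K$, of degree less than $E$, such that
$$X(a)=\sum_{i=0}^2Y_i(a)\,\zeta^{ia}\qquad(0\le a\le g).\tag{4}$$
We will show that the $Y_i$ are rational constants.

For an integer $1\le\lambda\le\sqrt p+1$, let $\sigma_\lambda$ be the automorphism of $\mathbb K$ with $\zeta^2\mapsto\zeta^{2\lambda}$. Since the $\nu_j$ are integers, $\sigma_\lambda X(2a)=X(2\lambda a)$. For $a\in[3E]$ we have $2\lambda a=O(G^{5/2})\le g$, so (4) applies to both sides:
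$$\sum_i(\sigma_\lambda Y_i)(2a)\,\zeta^{2\lambda ia}=\sum_iY_i(2\lambda a)\,\zeta^{2\lambda ia}\qquad(a\in[3E]).$$

The three numbers $\zeta^{2\lambda i}$ are distinct. So the $3E$ sequences $a\mapsto a^d\zeta^{2\lambda ia}$, with $d<E$, are linearly independent on $[3E]$; their matrix is a confluent Vandermonde matrix. Therefore the coefficient $y$ of degree $d$ in any $Y_i$ satisfies
$$\sigma_\lambda y=\lambda^dy .$$
Applying this $p-1$ times with $\lambda=2$ gives $y=2^{d(p-1)}y$. So $y=0$ whenever $d\ge1$. Thus each $Y_i$ is a constant, and it is fixed by all the $\sigma_\lambda$.

These automorphisms generate the Galois group $(\mathbb Z/p)^\times$, by Vinogradov's argument for the least non-residue. Indeed, suppose they do not, and let $\lambda\in(\sqrt p+1,p)$ be the least positive integer outside the subgroup they generate. Both $\lambda'=\lceil p/\lambda\rceil$ and $\lambda\lambda'-p$ lie strictly between $0$ and $\lambda$, so both belong to the subgroup. Then so does $\lambda$, a contradiction. Hence $Y_0,Y_1,Y_2\in\mathbb Q$.

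By (4) with $a=0,1,2$, the rational polynomial $\sum_j\nu_jz^j-\sum_iY_iz^i$ vanishes at $1$, $\zeta$ and $\zeta^2$. It therefore vanishes at all their conjugates, which are all the $2p$-th roots of unity except $-1$. Its degree is at most $2p-1$, so it is a constant multiple of $\sum_{j\in[2p]}(-1)^jz^j$. The constant is the integer $\nu_4$. ∎

### 4.3 Putting It Together

*Proof of Theorem 4.1.* For (i), let $(m_v)$ indicate a perfect matching and take $\mu=b+\sum_vm_vu_v$. Claim 4.2 and Lemma 4.3 give the conclusion.

For (ii), let $\mu$ be as in the statement.

*Step 1: The points of $\mu$ lie near $Z$.* The following polynomials vanish on $Z$:
$$x_1-z^g,\qquad x_{l+1}-x_l^3\ \ (1\le l<r),\qquad x_r^3z^{g_0}-1,\qquad\prod_{\beta\in[G]}\big(y_{i,l}-\beta\varphi_i(z)\big).$$
Let $\Phi$ be the sum of their squared moduli. Its weight is at most $6g+2g_0\le7g$, and its coefficients have total modulus $G^{O(G)}$. Since $b(\Phi)=0$, we get $\mu(\Phi)\le G^{O(G)}2^{-G^8}$. So at each point of $\mu$, each listed polynomial has modulus at most $\delta:=2^{-G^8/3}$.

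Fix such a point. If $|z|>2$, then by induction $|x_l|\ge2$ for all $l$, which contradicts $|x_r^3z^{g_0}-1|\le\delta$. So $|z|\le2$, and another induction gives
$$|x_l-z^{3^{l-1}g}|\le2^{O(p)}\delta,\qquad|z^{2p}-1|\le2^{O(p)}\delta\le2^{-G^8/4}.$$
Because $z^{2p}-1=\prod_j(z-\zeta^j)$ and $2p\le4G^3$, some $j$ has $|z-\zeta^j|\le2^{-G^5/16}$. In the same way, each $y_{i,l}$ is within $\delta^{1/G}$ of $\beta\varphi_i(z)$ for some $\beta\in[G]$. Hence the point is within $2^{-G^5/20}$ of a point of $Z$ in every coordinate.

Move each point of $\mu$ to such a point of $Z$, obtaining a multiset $\mu'$, and let $\nu=\mu'-b$. This is an integer measure on $Z$ with $\|\nu\|_1=G^{O(1)}$. Monomials of weight at most $7g$ are $G^{O(g)}$-Lipschitz on the region involved. So every such monomial $f$ satisfies
$$|\nu(f)|\le2^{-G^5/30}.\tag{5}$$

*Step 2: Small moments are zero.* For $i\in\{0,1,2\}$ and $a\in[G]^s$, define
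$$\Psi_{i,a}=\prod_{l\in[s]}\ \prod_{\beta\in[G]\setminus\{a_l\}}\big(y_{i,l}-\beta\varphi_i(z)\big),\qquad\Psi_v=\Psi_{0,v_0}\Psi_{1,v_1}\Psi_{2,v_2}.$$
These polynomials have weights at most $E$ and $3E$. Since $\varphi_0\varphi_1\varphi_2=q^2$, there are nonzero integers $\kappa_a$ and $\kappa_v$, of size $G^{O(G)}$, such that
$$\Psi_{i,a}(\xi(v',j))=\kappa_a\,\mathbf 1[v_i'=a]\,\varphi_i(\zeta^j)^{E/2},\qquad\Psi_v(\xi(v',j))=\kappa_v\,\mathbf 1[v'=v]\,q(\zeta^j)^E.\tag{6}$$

Let $f$ be either some $\Psi_{i,a}$, or $z^e\Psi_v$ with $0\le e\le g$. Its weight is at most $7g$, and its coefficients have total modulus $G^{O(G)}$. By (5), $|\nu(f)|\le2^{-G^5/40}$.

By (6), $\nu(f)$ lies in $\mathbb Z[\zeta]$, and all of its $p-1$ conjugates have modulus $G^{O(G)}$. If it were nonzero, its norm would be a nonzero integer, and we would have $|\nu(f)|\ge G^{-O(Gp)}=2^{-O(G^4\log G)}$. So $\nu(f)=0$.

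*Step 3: Decoding.* Fix $v$. By (6), the equations $\nu(z^e\Psi_v)=0$ are the hypothesis of Lemma 4.4 for the vector $\nu_j=\nu(\xi(v,j))$. So there are integers $m_v$ such that $\nu'=\nu-\sum_vm_vu_v$ is supported on the junctions.

Since $E<rg/2$, Lemma 4.3 and Step 2 give $\nu'(\Psi_{i,a})=0$. By (6), the only junction at which $\Psi_{i,a}$ is nonzero is $\xi_i(a)$. Hence $\nu'=0$. This means that $b+\sum_vm_vu_v=\mu'\ge0$, and Claim 4.2 yields a perfect matching. ∎

## 5 The PMD Lower Bound

We now turn the moment problem into a gap instance. Keep the notation of Theorem 4.1, assume $r\ge33$, and set
$$d=2(1+r+3s),\qquad h=2^{-G^6},\qquad\epsilon=h^{8g},\qquad\eta=h^{rg/4}=\epsilon^{r/32}.$$

### 5.1 The Construction

Let $\rho_1,\dots,\rho_d$ be the real and imaginary parts of the coordinates, each increased by $4G$. On $Z$ they take values in $[0,8G]$. Let $w_i$ be the weight of the coordinate from which $\rho_i$ comes. For $\alpha\in\mathbb N^d$, write $|\alpha|=\sum_i\alpha_i$ and $\langle w,\alpha\rangle=\sum_iw_i\alpha_i$.

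A point $\xi$ represents the summand that equals $e_i$ with probability $h^{w_i}\rho_i(\xi)$ for $i\le d$, and equals $e_{d+1}$ otherwise. Every point of $Z$ represents a valid summand. Every summand on $d+1$ categories is represented by exactly one point of $\mathbb C^{1+r+3s}$.

For an integer measure $\mu$, define the power series
$$\Pi_\mu(t)=\prod_\xi\Big(1+\sum_{i=1}^dh^{w_i}\rho_i(\xi)\,t_i\Big)^{\mu(\xi)}.$$
If $\mu$ represents the summands of a PMD $X$, then $\Pi_\mu$ is the generating function $\mathbb E\prod_{i\le d}(1+t_i)^{X_i}$. Expanding the logarithm gives
$$\log\Pi_\mu(t)=\sum_{\alpha\ne0}(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}\,h^{\langle w,\alpha\rangle}\,\mu(\rho^\alpha)\,t^\alpha .\tag{7}$$

Let $\Pi^\circ$ be the part of $\Pi_b$ consisting of the terms with $\langle w,\alpha\rangle<rg/2$. It is a polynomial of degree less than $n_0$. So it is the generating function of a signed measure $\mathbf H$ on the vectors in $\mathbb N^{d+1}$ with coordinate sum $n_0$. The measure $\mathbf H$ can be computed to within $\eta$ in time $N^{O(1)}$.

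**Claim 5.1 (Tail bound).** *Let $\mu$ be an integer measure on $Z$ with $\|\mu\|_1\le\|b\|_1$, and write $\Pi_\mu=\sum_\alpha c_\alpha t^\alpha$. For every $D\ge1$,*
$$\sum_{\langle w,\alpha\rangle\ge D}2^{|\alpha|}|c_\alpha|\le h^{D/2}.$$

*Proof.* Let $A=16dG\|b\|_1=G^{O(1)}$. On the polydisc $|t_i|\le1/(Ah^{w_i})$, each linear factor is within $1/(2\|b\|_1)$ of $1$. Hence $|\log\Pi_\mu|\le1$ there. Cauchy's estimate gives $|c_\alpha|\le e\,(Ah)^{\langle w,\alpha\rangle}$. The sum in the claim is therefore at most
$$e\,(4Ah)^D\sum_\alpha2^{-|\alpha|}=e\,2^d(4Ah)^D\le h^{D/2}.\qquad∎$$

### 5.2 Putting It Together

**Lemma 5.2 (Completeness).** *If $\mathcal T$ contains a perfect matching, then $\|\mathbf H-\mathbf P\|_1\le\eta$ for some $\mathbf P\in\mathcal{PMD}_{n_0,d+1}$.*

*Proof.* Let $\mathbf P$ be represented by the multiset $\mu$ from Theorem 4.1(i). By (7), the series $\log\Pi_\mu$ and $\log\Pi_b$ agree in all terms with $\langle w,\alpha\rangle<rg/2$. Hence so do $\Pi_\mu$ and $\Pi_b$.

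The monomial $t^\alpha$ is the generating function of a signed measure of norm $2^{|\alpha|}$. The lemma follows from Claim 5.1 with $D=rg/2$. ∎

**Lemma 5.3 (Soundness).** *If $\|\mathbf H-\mathbf P\|_1\le30\epsilon$ for some $\mathbf P\in\mathcal{PMD}_{n_0,d+1}$, then $\mathcal T$ contains a perfect matching.*

*Proof.* Let the multiset $\mu$ represent $\mathbf P$, and consider the polydisc $|t_i|\le1/n_0$. On it, $\prod_i|1+t_i|^{X_i}\le e$ for every count vector $X$. Therefore $|\Pi_\mu-\Pi^\circ|\le30e\epsilon$.

Claim 5.1 gives $|\Pi^\circ-\Pi_b|\le\eta\le\epsilon$ and $|\Pi_b-1|\le h^{1/2}$ on the same polydisc. So both $\log\Pi_\mu$ and $\log\Pi_b$ are analytic there, and they differ by $O(\epsilon)$.

Apply Cauchy's estimate to (7), using $(|\alpha|-1)!/\alpha!\ge1/|\alpha|$. For $0<\langle w,\alpha\rangle\le7g$ we obtain
$$|\mu(\rho^\alpha)-b(\rho^\alpha)|\le O(\epsilon)\,|\alpha|\,n_0^{|\alpha|}\,h^{-7g}\le G^{O(g)}h^g .$$
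For $\alpha=0$, both sides of the difference equal $n_0$.

Every monomial of weight at most $7g$ in the complex coordinates and their conjugates is a combination of these $\rho^\alpha$, with coefficients of total modulus $G^{O(g)}$. Since $h^g=2^{-\Theta(G^9)}$, the hypothesis of Theorem 4.1(ii) holds. ∎

The last lemma lets us increase the number of summands and the dimension. Its proof is in Appendix A.

**Lemma 5.4 (Padding).** *Let $n\ge n_0$ and $k\ge d+2$. Let $\mathbf H^+$ be $\mathbf H$ translated by $(n-n_0)e_{d+2}$ in $\mathbb Z^k$. Suppose $\|\mathbf H^+-\mathbf P^+\|_1\le\tau\le1/4$ for some $\mathbf P^+\in\mathcal{PMD}_{n,k}$. Then $\|\mathbf H-\mathbf P\|_1\le5\tau$ for some $\mathbf P\in\mathcal{PMD}_{n_0,d+1}$.*

*Proof of Theorem 1.2.* Take $c=\gamma_0/400$ and $k_0=\lceil10/c\rceil$. Given $k\ge k_0$, let $r=\lfloor k/4\rfloor$ and $s=\lfloor k/20\rfloor$. Then $d+2\le k$, $r\ge k/5$ and $s\ge k/40$.

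Put $L=\log(1/\epsilon)=8gG^6=\Theta(G^9)$. We have $n_0\le2G^{3s+3}\le L^k\le n(\epsilon)$. By Lemmas 5.2–5.4, $\mathbf H^+$ is an $(\eta,\epsilon)$-gap instance for $\mathcal{PMD}_{n,k}$. It is close exactly when $\mathcal T$ contains a perfect matching.

Since $\eta\le\epsilon^{k/160}$, an algorithm with $\epsilon^{-ck}$ samples meets the sample bound of Lemma 2.1. Moreover,
$$L^{ck}=O(N^{9ck/s})=O(N^{360c})=O(N^{\gamma_0}).$$
So if the algorithm ran in time $\exp(L^{ck})$, we could decide 3DM in time $2^{O(N^{\gamma_0})}$. This contradicts rETH. ∎

*Proof of Corollary 1.3.* Fix $k\ge k_0$ with $ck\ge C+1$, and let $n=\lceil\log^k(1/\epsilon)\rceil$. For small $\epsilon$, the running time of the algorithm is at most $\epsilon^{-ck}$, and hence so is its number of samples. This contradicts Theorem 1.2. ∎

## A Omitted Proofs

### A.1 From Section 2

*Proof of Lemma 2.1.* If the positive part of $\mathbf H'$ is zero, answer "far". Otherwise normalize the positive part, and round it within $\eta$ in $\ell_1$ to a distribution $\mathbf Q$ with dyadic probabilities. We can sample from $\mathbf Q$ exactly.

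Suppose $\|\mathbf H-\mathbf P\|_1\le\eta$ for a distribution $\mathbf P$. Then the positive part of $\mathbf H'$ is within $2\eta$ of $\mathbf P$. It follows that $\|\mathbf Q-\mathbf P\|_1\le5\eta$ and $\|\mathbf Q-\mathbf H'\|_1\le7\eta$. We may therefore answer "far" whenever the last inequality fails. If it holds, then:

- in the far case, $d_{TV}(\mathbf Q,\mathcal P)\ge(6\epsilon-8\eta)/2>2\epsilon$;
- in the close case, $1/(100\eta)$ samples from $\mathbf Q$ are within total variation distance $1/40$ of the same number of samples from some $\mathbf P\in\mathcal P$.

A tester run on $\mathbf Q$ is thus correct with probability at least $3/5-1/40$.

Given a proper learner, run it on $\mathbf Q$, and stop it if it exceeds its sample or time bound. Compute the distribution of its output by convolution, which takes polynomial time. Answer "close" if the output is a member of $\mathcal P$ within distance $2\epsilon$ of $\mathbf Q$. This never happens in the far case. In the close case it happens with probability at least $3/5-1/40$. Repetition reduces the error. ∎

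### A.2 From Section 3

*Proof of Lemma 3.1.* Represent true by $+1$ and false by $-1$. We use the standard reduction to not-all-equal constraints, with one global variable $\phi$. Replace each clause $l_1\vee l_2\vee l_3$ by the equations
$$l_1+l_2+y+y'=0,\qquad-y+l_3+\phi+y''=0,$$
where $y,y',y''$ are fresh $\pm1$ variables. The system is invariant under a global change of sign, so we may assume $\phi=-1$. The two equations are then solvable exactly when the clause is true. This gives $2N$ equations, each with four occurrences of variables.

Fix a prime $d_0\ge2t-1$. By Bertrand's postulate, choose distinct primes $d_1,\dots,d_t=\Theta(N^{1/t})$, larger than $d_0$, with $\lfloor d_1/4\rfloor d_2\cdots d_t\ge2N$. Place the occurrences at distinct elements of $\Omega=\mathbb Z_{d_1}\times\dots\times\mathbb Z_{d_t}$, so that the four occurrences in each equation differ only in the first coordinate. Let $\pi$ be a permutation of $\Omega$ that cycles through the occurrences of each variable and fixes the unused elements.

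Every permutation of a product of $t$ sets is a composition of $2t-1$ permutations, each of which changes only one coordinate (see [AB90]). We recall the argument. A permutation of $A\times B$ defines an $|A|$-regular bipartite multigraph on two copies of $B$, with an edge from $b$ to $b'$ for each move $(a,b)\mapsto(a',b')$. By König's theorem, its edges can be properly colored by $A$ in polynomial time. Route a move of color $\chi$ as
$$(a,b)\to(\chi,b)\to(\chi,b')\to(a',b'),$$
and treat the middle stage recursively. After padding with identities, we obtain $\pi=\pi_{d_0-1}\circ\dots\circ\pi_0$.

Introduce a variable $s(\ell,o)$ for each $(\ell,o)\in\mathbb Z_{d_0}\times\Omega$. Impose the $2N$ equations above on the variables $s(0,o)$, and add the equations
$$s(\ell+1,\pi_\ell(o))-s(\ell,o)=0\qquad\text{for all }\ell,o .$$
The added equations say that layer $0$ is invariant under $\pi$ and determines the other layers. So the new system is solvable exactly when the formula is satisfiable.

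Identify $\mathbb Z_{d_0}\times\Omega$ with $\mathbb Z_M$, where $M=d_0d_1\cdots d_t=\Theta(N)$. The variables of each equation lie in one coset of the subgroup of order $d_0d_i$, for some $i\ge1$. Such a coset is a residue class modulo $M/(d_0d_i)$.

Each variable occurs in at most three equations, so a coset carries at most $3d_0d_i$ of them. We can therefore split the equations into $R=3d_0\sum_{i\ge1}d_i$ groups, where the equations of group $r$ lie on distinct cosets of a single subgroup. Let $e_r$ be the order of that subgroup, and let $a_r$ collect the coefficients of the group. ∎

### A.3 From Section 5

*Proof of Lemma 5.4.* Let $Y$ be the number of summands of $\mathbf P^+$ that fall outside the first $d+1$ categories. Let $\pi_l$ be the probability that the $l$-th summand does so. Since $\Pr[Y\ne n-n_0]\le\tau$,
$$\prod_l|1-2\pi_l|=\big|\mathbb E(-1)^Y\big|\ge1-2\tau .$$
Hence $\sum_l\min(\pi_l,1-\pi_l)\le-\frac12\ln(1-2\tau)\le2\tau$.

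Condition each summand on the more likely of its two alternatives. This changes $\mathbf P^+$ by at most $2\tau$ in total variation distance, that is, by at most $4\tau$ in $\ell_1$. It also makes $Y$ constant, and since $3\tau<1$ the constant is $n-n_0$. Exactly $n_0$ summands now lie in the first $d+1$ categories. Their sum $\mathbf P$ is an $(n_0,d+1)$-PMD. Projecting onto these categories gives $\|\mathbf H-\mathbf P\|_1\le5\tau$. ∎
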